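\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf A short proof of Uchiyama's theorem\\ on a planar random walk killed on a finite set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4mm
\noindent
{\it running head}: a short proof for the killed planar walk

\vskip2mm
\noindent
{\it key words}: planar random walk; killed transition probability; survival probability; exchangeability

\vskip4mm

\begin{abstract}
Uchiyama determined the large time behaviour, uniformly on the diffusive scale, of the transition probability of a planar random walk with zero mean and finite variance that is killed on a finite set. We give a short proof of his theorem under the same hypotheses. By permuting the increments we show that the killed transition probability is close to the free one multiplied by two survival probabilities, one for each endpoint. These are then computed from a martingale evaluated at a fixed time. The proof needs only the classical local limit theorem and textbook properties of the potential function.
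\end{abstract}

\section{Introduction and main results}

Consider a random walk $S_n=S_0+X_1+\cdots+X_n$ on $\Z^2$ whose increments are independent copies of a random variable $X$. We write $P_x$ and $E_x$ for probability and expectation when $S_0=x$, and put $p^n(z)=P_0[S_n=z]$. For a finite non-empty set $A\subset\Z^2$ let
$$\sigma_A=\inf\{n\ge1: S_n\in A\},\qquad p_A^n(x,y)=P_x[S_n=y,\ \sigma_A>n].$$

For fixed $x$ and $y$, the behaviour of $p_A^n(x,y)$ as $n\to\infty$ is described by Kesten's ratio theorem \cite{K}. Under a second moment condition, Jain and Pruitt \cite{JP} found the asymptotic probability of a first return to the origin at time $n$. Under the same condition Uchiyama \cite{U} proved a formula for $p_A^n(x,y)$ that is uniform for $|x|\vee|y|=O(\sqrt n)$. Related local estimates for the simple random walk conditioned to avoid the origin are given in \cite{PRU}. The Brownian analogue is treated in \cite{Ub}, and by entropy methods in \cite{CGQ}.

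The proof in \cite{U} is the only one of the uniform formula that we know of. It starts from the local asymptotics of $P_x[\sigma_{\{0\}}=n]$ established in \cite{Ufh} and from a local limit theorem with a spatially decaying error. It stops the walk on leaving a large disc, estimates the overshoot, and treats in turn the cases where two, one or none of the endpoints are far from $A$. The proof below needs neither of these two inputs and no overshoot estimate, and it handles all positions of the endpoints at once.

Our hypotheses are those of \cite{U}. The walk is irreducible on $\Z^2$, possibly periodic, and
\begin{equation}\label{mom}
EX=0,\qquad E|X|^2<\infty .
\end{equation}
The killed walk is irreducible as well:
\begin{equation}\label{irr}
\mbox{for all $x,y\notin A$ there is $n\ge1$ such that $p_A^n(x,y)>0$.}
\end{equation}
With $Q$ the covariance matrix of $X$, set
$$\kappa=\pi\sqrt{\det Q},\qquad g_A(x,y)=\sum_{n=0}^\infty p_A^n(x,y),\qquad u_A(x)=\lim_{|y|\to\infty}g_A(x,y).$$
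The limit exists by Lemma \ref{lem:u} below.

\begin{thm}[Uchiyama]\label{thm}
Let $A\subset\Z^2$ be a finite non-empty set satisfying \eqref{irr}, and let $M\ge1$. As $n\to\infty$, uniformly for $x,y\in\Z^2$ with $|x|\vee|y|<M\sqrt n$,
\begin{equation}\label{main}
P_x[S_n=y,\ \sigma_A\ge n]=\frac{4\kappa^2u_A(x)u_{-A}(-y)}{(\log n)^2}\,p^n(y-x)\,(1+o(1)).
\end{equation}
\end{thm}

\noindent{\sc Remark 1.}
(a) For $y\notin A$ the left side of \eqref{main} is $p_A^n(x,y)$, and the statement is Theorem 1 of \cite{U}. For $y\in A$ the left side is $P_x[\sigma_A=n,\ S_n=y]$, and the statement is Corollary 1 of \cite{U}.

(b) It is part of the assertion that the left side is zero whenever $u_A(x)u_{-A}(-y)p^n(y-x)=0$.

\vskip2mm
The coefficient of $p^n(y-x)$ in \eqref{main} is asymptotically a product of two survival probabilities, as the next result shows. The result also shows that a walk which survives up to time $n/(\log n)^6$ is very likely to survive up to time $n$.

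\begin{prop}\label{prop:surv}
Let $A\subset\Z^2$ be finite and non-empty, and let $M\ge1$. As $n\to\infty$,
$$P_x[\sigma_A>j]=\frac{2\kappa\,u_A(x)}{\log n}\,(1+o(1))$$
uniformly for $n/(\log n)^6\le j\le n$ and for $|x|<M\sqrt n$ with $u_A(x)>0$.
\end{prop}

Thus the killing should matter only during two short periods, one at each end of the path. It remains to see that survival during these periods is nearly independent of the event $\{S_n=y\}$. That event is unchanged when the increments are permuted. We may therefore replace the indicator of survival by an average of many independent copies of it, and such an average is nearly constant.

Several ingredients have precedents. Proposition \ref{prop:surv} is a fixed-time counterpart of \cite[Proposition 1]{U}, which is also proved by a martingale argument; for fixed $x$ compare \cite[Section 16]{S}. Reversing the second half of the path, and bounding a free stretch of it by $\sup_zp^j(z)$, are standard devices for killed walks; see \cite{BLPW,DK,DW}. Averaging over permutations is familiar from the theory of exchangeable sequences, and the near independence it gives here is closely related to the maximal correlation theorem for partial sums in \cite{DKS}. Our contribution is to combine these into a short proof of Theorem \ref{thm}.

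Section 2 lists the classical facts that we use and proves Proposition \ref{prop:surv}. Section 3 proves a factorization inequality (Proposition \ref{prop:fact}) and deduces the theorem.

The same inequality covers walks on $\Z^d$ with $d\ge3$, which are discussed briefly in \cite{U}. In that case $\sup_zp^n(z)\le Cn^{-d/2}$, so the proof of Proposition \ref{prop:fact} gives the factor $Cn^{-d/2}$ in place of $C/n$. Also $P_x[j<\sigma_A<\infty]\le C|A|\sum_{i>j}i^{-d/2}$ for every $x$. Taking $m=\lceil\sqrt n\,\rceil$ in that proposition, we get uniformly for all $x\in\Z^d$ and $y\notin A$
$$p_A^n(x,y)=P_x[\sigma_A=\infty]\,P_{-y}[\sigma_{-A}=\infty]\,p^n(y-x)+o(n^{-d/2}).$$

\section{Survival probabilities and proof of Proposition \ref{prop:surv}}

\subsection{Preliminary results}

The letters $C$ and $c$ denote positive constants that may change from line to line and depend at most on the law of $X$, on $A$ and on $M$. Under \eqref{mom} the walk is recurrent, so $\sigma_A<\infty$ almost surely. We quote two further groups of classical facts.

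The first is the local limit theorem. If $\nu$ is the period of the walk, then uniformly over the $z$ with $p^n(z)>0$,
$$p^n(z)=\frac{\nu}{2\kappa n}\exp\Big(-\frac{z\cdot Q^{-1}z}{2n}\Big)+o\Big(\frac1n\Big).$$
(See \cite[P7.9]{S} for $\nu=1$. For $\nu>1$, apply that case to $(S_{\nu n})$ on its sublattice of index $\nu$, and convolve with the fewer than $\nu$ remaining steps.) We use only the following two consequences:
\begin{align}
p^n(z)&\le C/n &&\mbox{for all $z$ and all $n\ge1$},\label{upper}\\
p^n(z)&\ge c/n &&\mbox{if $p^n(z)>0$, $|z|\le2M\sqrt n$ and $n$ is large}.\label{lower}
\end{align}

The second group concerns the potential function $a(x)=\sum_{n\ge0}[p^n(0)-p^n(-x)]$. It is finite and non-negative, and with $\delta$ denoting Kronecker's symbol,
\begin{equation}\label{a1}
E_x[a(S_1)]=a(x)+\delta(x,0).
\end{equation}
The Green function $G(x,y)=\sum_{j\ge0}P_x[S_j=y,\ S_i\ne0\mbox{ for }0\le i\le j]$ satisfies
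\begin{equation}\label{a2}
G(x,y)=a(x)+a(-y)-a(x-y),\qquad\lim_{|y|\to\infty}G(x,y)=a(x).
\end{equation}
These facts are in \cite[Sections 11--13]{S}; for \eqref{a2} see P11.6 and P12.2 there. Finally, by \cite[Theorem 4.4.6]{LL},
\begin{equation}\label{a3}
\kappa\,a(x)\sim\log|x|\qquad(|x|\to\infty).
\end{equation}
(The period plays no role in \eqref{a3}: letting the walk pause with probability $1/2$ makes it aperiodic, doubles $a$ and halves $\kappa$.)

\subsection{The function $u_A$ and proof of Proposition \ref{prop:surv}}

The following properties of $u_A$ are known (see \cite[Section 14]{S} and \cite[Section 2.3]{U}). We derive them from the facts above.

\begin{lem}\label{lem:u}
For every finite non-empty $A$ the limit defining $u_A$ exists, and
\begin{gather}
\kappa\,u_A(x)\sim\log|x|\qquad(|x|\to\infty),\label{ulog}\\
u_A(x)=E_x[u_A(S_j);\ \sigma_A>j]\qquad(x\in\Z^2,\ j\ge1).\label{harm}
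\end{gather}
In particular, the positive values of $u_A$ are bounded away from zero.
\end{lem}

\begin{proof}
After a translation we may assume $0\in A$. Let $y\ne x$. The mean number of visits to $y$ before $\sigma_{\{0\}}$ is $E_x[G(S_1,y)]$, which equals $\delta(x,0)+G(x,y)$ by \eqref{a1} and \eqref{a2}. Splitting these visits at time $\sigma_A$ gives
$$\delta(x,0)+G(x,y)=g_A(x,y)+E_x[G(S_{\sigma_A},y)].$$
Since $A$ is finite we can let $|y|\to\infty$. By \eqref{a2} and then \eqref{a1},
$$u_A(x)=\delta(x,0)+a(x)-E_x[a(S_{\sigma_A})]=E_x[a(S_1)-a(S_{\sigma_A})].$$
The first expression shows that $u_A-a$ is bounded, so \eqref{ulog} follows from \eqref{a3}. The variable $a(S_1)-a(S_{\sigma_A})$ vanishes on $\{S_1\in A\}$. On $\{S_1\notin A\}$ its conditional expectation given $S_1$ is $u_A(S_1)$, again by the first expression. This proves \eqref{harm} for $j=1$, and iteration gives all $j$. The last assertion holds because $\{u_A\le1\}$ is finite by \eqref{ulog}.
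\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surv}]
Write $\ell=\log n$ and $\Delta(z)=u_A(z)-\ell/(2\kappa)$, and let $n$ be large. By \eqref{harm},
$$u_A(x)-\frac{\ell}{2\kappa}P_x[\sigma_A>j]=E_x[\Delta(S_j);\ \sigma_A>j].$$
We split this expectation according to the value $z$ of $S_j$, and bound $\Delta(z)$ by means of \eqref{ulog}.

If $\ell^{-4}\sqrt n\le|z|\le\ell\sqrt n$, then $\log|z|=\ell/2+O(\log\ell)$, so $\Delta(z)=o(\ell)$ uniformly. These $z$ contribute $o(\ell)P_x[\sigma_A>j]$.

If $|z|<\ell^{-4}\sqrt n$, then $|\Delta(z)|\le C\ell$. There are at most $Cn/\ell^8$ such points, and by \eqref{upper} each has probability at most $C/j\le C\ell^6/n$. They contribute $O(1/\ell)$.

If $t:=|z|/\sqrt n>\ell$, then $|\Delta(z)|\le C(\ell+\log t)\le Ct^2/\ell$. Since $E_x|S_j|^2=|x|^2+jE|X|^2\le Cn$, these $z$ also contribute $O(1/\ell)$.

Altogether, uniformly in $x$ and $j$,
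$$u_A(x)=\frac{\ell}{2\kappa}P_x[\sigma_A>j]\,(1+o(1))+O(1/\ell).$$
If $u_A(x)>0$ then $u_A(x)\ge c$, so the last term is $o(u_A(x))$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

For given $x,y\in\Z^2$ put
$$s_j=P_x[\sigma_A>j]\,P_{-y}[\sigma_{-A}>j].$$
Of the results in Section 2, the next inequality uses only \eqref{upper}.

\begin{prop}\label{prop:fact}
For all $x,y\in\Z^2$ and all integers $m,n$ with $1\le m\le n/4$,
$$\Big|P_x[S_n=y,\ \sigma_A\ge n]-s_m\,p^n(y-x)\Big|\le\frac Cn\Big(s_m-s_n+\sqrt{m/n}\,\Big).$$
\end{prop}

\begin{proof}
Let $\Lambda=\{X_1+\cdots+X_n=y-x\}$. Suppose that $I\subset\{1,\dots,n\}$ has at most $3n/4$ elements. Given $(X_i)_{i\in I}$, the event $\Lambda$ prescribes the sum of the remaining increments, of which there are at least $n/4$. Hence by \eqref{upper},
\begin{equation}\label{free}
E[Z;\Lambda]\le\frac Cn\,E[Z]\qquad\mbox{for every function $Z\ge0$ of $(X_i)_{i\in I}$.}
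\end{equation}
We apply this bound in two ways.

\vskip2mm
\noindent{\it Step 1: removing the killing from the middle of the path.}
For $j\le n$ define the forward and backward survival events
\begin{align*}
F_j&=\{x+X_1+\cdots+X_i\notin A\ \mbox{ for }1\le i\le j\},\\
B_j&=\{y-X_n-\cdots-X_{n-i+1}\notin A\ \mbox{ for }1\le i\le j\}.
\end{align*}
They decrease in $j$, and $P[F_j]P[B_j]=s_j$. On $\Lambda$, the event $B_j$ says that the walk from $x$ is outside $A$ at times $n-j,\dots,n-1$. So with $h=\lfloor n/2\rfloor$,
$$P_x[S_n=y,\ \sigma_A\ge n]=P[F_h\cap B_h\cap\Lambda].$$
The difference $(F_m\cap B_m)\setminus(F_h\cap B_h)$ is the union of the two events
$$(F_m\setminus F_h)\cap B_m\qquad\mbox{and}\qquad F_m\cap(B_m\setminus B_h).$$
Each depends on only $h+m\le3n/4$ increments. By independence the first has probability $(P[F_m]-P[F_h])P[B_m]\le s_m-s_n$, and the second obeys the same bound. Thus \eqref{free} gives
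\begin{equation}\label{step1}
0\le P[F_m\cap B_m\cap\Lambda]-P_x[S_n=y,\ \sigma_A\ge n]\le\frac Cn(s_m-s_n).
\end{equation}

\vskip2mm
\noindent{\it Step 2: separating the two ends from $\Lambda$.}
Write the indicator of $F_m\cap B_m$ as $f(X_1,\dots,X_m,X_{n-m+1},\dots,X_n)$. Let $k=\lfloor n/(4m)\rfloor\ge n/(8m)$, and evaluate $f$ on $k$ disjoint blocks of increments:
$$Y_r=f(X_{2m(r-1)+1},\dots,X_{2mr})\quad(1\le r\le k),\qquad\overline Y=\frac1k\sum_{r=1}^kY_r.$$
The $Y_r$ are independent indicators with mean $P[F_m\cap B_m]=s_m$. So $\overline Y$ has variance at most $1/k$, and it depends on only $2mk\le n/2$ increments. A permutation of $X_1,\dots,X_n$ preserves both their joint law and the event $\Lambda$, whence $E[Y_r;\Lambda]=P[F_m\cap B_m\cap\Lambda]$ for every $r$. Averaging over $r$ and using \eqref{free}, we obtain
\begin{align}
\big|P[F_m\cap B_m\cap\Lambda]-s_m\,p^n(y-x)\big|&=\big|E[\,\overline Y-s_m;\Lambda]\big|\nonumber\\
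&\le\frac Cn\,E|\overline Y-s_m|\le\frac{C}{n\sqrt k}.\label{step2}
\end{align}
The proposition follows from \eqref{step1} and \eqref{step2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $w=4\kappa^2u_A(x)u_{-A}(-y)/(\log n)^2$. If $p^n(y-x)=0$, both sides of \eqref{main} vanish. By \eqref{lower} we may therefore assume $p^n(y-x)\ge c/n$.

Suppose that $w>0$. Then $w\ge c/(\log n)^2$ by Lemma \ref{lem:u}. Take $m=\lceil n/(\log n)^6\rceil$, so that $\sqrt{m/n}=o(w)$. Proposition \ref{prop:surv}, applied to $A$ and to $-A$, shows that $s_m$ and $s_n$ are both $w(1+o(1))$, uniformly in $x$ and $y$. Proposition \ref{prop:fact} now gives
$$P_x[S_n=y,\ \sigma_A\ge n]=w\,p^n(y-x)(1+o(1))+o(w/n),$$
and this is \eqref{main} because $p^n(y-x)\ge c/n$.

It remains to check that, for $n\ge2$, the left side of \eqref{main} can be positive only if $w>0$. By \eqref{irr} and \eqref{ulog}, the killed walk can go from any point outside $A$ to a point where $u_A>0$. Hence $u_A>0$ outside $A$, by \eqref{harm}. Reversing paths shows that $-A$ satisfies \eqref{irr} too, so $u_{-A}>0$ outside $-A$. If the left side of \eqref{main} is positive, the positions at times $1$ and $n-1$ provide $z,z'\notin A$ with $p^1(z-x)>0$ and $p^1(y-z')>0$. Then \eqref{harm} gives
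$$u_A(x)\ge p^1(z-x)u_A(z)>0,\qquad u_{-A}(-y)\ge p^1(y-z')u_{-A}(-z')>0,$$
so $w>0$.
\end{proof}

\end{document}
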